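\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newtheorem{claim}{}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{example}[claim]{Example}
\newcommand\ot{\otimes}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\spa{\operatorname{span}}
\newcommand\conv{\operatorname{conv}}
\newcommand\tr{\operatorname{Tr}}

\begin{document}

\title{Multi-partite separable states with unique decompositions of almost maximal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest number of pure product states which can occur in a separable state with unique decomposition. For $n$ parties of bounded local dimensions, we show that this number falls short of the dimension of the space of all Hermitian matrices only by a polynomial in $n$. For $n\ge3$ qubits it lies between $4^n-n^{30}$ and $4^n-6n-1$. We also show, in every multi-partite system, that a generic subspace with a finite nonzero number of product vectors gives rise to a face which is a simplicial polytope, and we compute its dimension. This solves a problem of Chen and \DJ okovi\'c. In the $n$ qubit case, this face is a simplex with $n!$ vertices exactly when $n\le 8$.
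\end{abstract}

\maketitle

\section{Introduction}

To distinguish entanglement from separability, one has to know the boundary of the convex set $\mathbb S$ of separable states. The simplest pieces of this boundary are the faces which are simplices, and it is natural to ask how large they can be.

We work on $\mathcal H=\C^{d_1}\ot\cdots\ot\C^{d_n}$ with $n\ge2$ and $d_j\ge2$, and put
$$
D=\prod_{j=1}^n d_j,\qquad \delta=\sum_{j=1}^n(d_j-1),\qquad d=\max_j d_j .
$$
The set $\mathbb S$ is the convex hull of the pure product states $|z\rangle\langle z|$, where $|z\rangle=|x_1\rangle\ot\cdots\ot|x_n\rangle$ is a unit vector. A separable state has a unique decomposition into pure product states if and only if the smallest face containing it is a simplex. Such a face is called a simplicial face. We denote by $\kappa$ the largest number of vertices of a simplicial face. Thus $\kappa$ is the largest number of terms in a unique decomposition, and trivially $\kappa\le D^2$.

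The study of these faces goes back to Alfsen and Shultz \cite{AS}. Ha and Kye \cite{HK} proved that at most $\delta$ product vectors in general position make a simplicial face, and the splitting theorem of Lovitz and Petrov \cite{LP} allows one to weaken the hypothesis of general position. For generic product vectors, the classical trisecant lemma raises the number to $D-\delta-1$. Simplicial faces with ten vertices are known for two qutrits \cite{HK33}, for $2\ot4$ \cite{HK24} and for three qubits \cite{Kye}. Tensor products of the last example give about $10^{n/3}$ vertices for $n$ qubits, where $D^2=4^n$. Without the requirement of uniqueness, Chen and \DJ okovi\'c \cite{CD1} showed that some separable states need at least $D^2/(2\delta+1)$ terms.

The main purpose of this paper is to show that the trivial upper bound is almost attained. We prove that
$$
D^2-(nd^2)^{15d^2}\ \le\ \kappa\ \le\ D^2-6n-1\qquad(n\ge3),
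$$
and that the lower bound may be replaced by $4^n-n^{30}$ for qubits. When $d$ is fixed, $D^2$ is exponential in $n$, while the deficiency $D^2-\kappa$ is only polynomial. For comparison, a face consisting of singular matrices has codimension at least $2D-1$.

Our second result is useful for small $n$ as well. A generic subspace of dimension $r=D-\delta$ has exactly
$$
N=\frac{\delta!}{\prod_j(d_j-1)!}
$$
product vectors, and the corresponding states make a face which is a polytope. For three qubits, it is a simplex with six vertices by \cite[Theorem 4.4]{HK}. Ha and Kye observed that it cannot be a simplex for nine or more qubits, and asked about its combinatorial structure. The computation of its dimension is Open Problem 1 in \cite{CD2}. We show that all its proper faces are simplices and that its dimension is $\min\{N,r^2\}-1$.

The next section contains the facts from convexity and algebraic geometry that we need. Generic subspaces are treated in Section 3. The lower and upper bounds for $\kappa$ are proved in Sections 4 and 5, and Section 6 gives some consequences and questions. Product vectors are always counted up to scalar multiples.

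\section{Zero sets and uniform position}

Let $X$ be the set of product vectors, and let $\varrho_z$ be the normalized pure state given by $z\in X$. We denote by $\mathcal U$ the $D^2$-dimensional real space of functions $z\mapsto\tr(W\varrho_z)$ on $X$, with $W$ Hermitian. For $Z\subset X$ we have
\begin{equation}\label{dual}
\dim\spa\{\varrho_z:z\in Z\}=D^2-\dim\{f\in\mathcal U: f|_Z=0\}.
\end{equation}
We say that a closed set $Z\subset X$ is \emph{facial} if $\conv\{\varrho_z:z\in Z\}$ is a face of $\mathbb S$. The set $X$ itself is facial.

\begin{proposition}\label{facial}
Let $Z$ be a facial set.
\begin{enumerate}
\item[(i)] If $f\in\mathcal U$ is nonnegative on $Z$, then $\{z\in Z:f(z)=0\}$ is facial.
\item[(ii)] Suppose that $Z$ is finite, that the states $\varrho_z$ $(z\in Z)$ span a $k$-dimensional space, and that any $k$ of them are linearly independent. Then their convex hull is a polytope of dimension $k-1$, each of whose facets is a simplicial face of $\mathbb S$ with $k-1$ vertices.
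\end{enumerate}
\end{proposition}

\begin{proof}
The function $f$ defines a linear functional which is nonnegative on the face given by $Z$. It vanishes on a convex combination exactly when it vanishes on every term with positive weight. Since a face of a face is a face, (i) follows. In (ii), a facet spans a linear space of dimension $k-1$, and so it contains exactly $k-1$ of the states.
\end{proof}

We will verify the hypothesis in (ii) by the uniform position principle. Let $Y\subset\mathbb P^M$ be an irreducible complex projective variety of dimension $t\ge1$ and degree $\nu$. We denote by $\Omega$ the set of $t$-tuples $g=(g_1,\dots,g_t)$ of linear forms which cut $Y$ transversally in $\nu$ smooth points. This is a dense Zariski open set. For $1\le k\le\nu$ we put
$$
\Omega_k=\{(g,p_1,\dots,p_k): g\in\Omega,\ p_1,\dots,p_k\text{ are distinct zeros of }g\text{ on }Y\}.
$$

\begin{proposition}\label{uniform}
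\begin{enumerate}
\item[(i)] The variety $\Omega_k$ is irreducible, and $\Omega_k\to\Omega$ is a finite covering.
\item[(ii)] If $Y$ spans $\mathbb P^M$, then $\nu\ge M+1-t$, and for generic $g$ any $M+1-t$ of the zeros are linearly independent.
\end{enumerate}
\end{proposition}

For curves, (i) says that the monodromy group of a hyperplane section is the full symmetric group, and (ii) is the general position theorem. See \cite[Chapter III, \S1]{ACGH}. The general case follows by fixing generic $g_1,\dots,g_{t-1}$, which cut out an irreducible curve spanning the corresponding linear subspace when $Y$ spans $\mathbb P^M$ \cite[Lecture 18]{Harris}.

We will use (i) in the following way. If a Zariski closed condition on $\Omega_k$ fails at one point, then it defines a subset of smaller dimension. Hence, for generic $g$, it fails for \emph{every} choice of $k$ zeros.

\section{Generic subspaces with finitely many product vectors}

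The set $X\subset\mathbb P(\mathcal H)$ is the Segre variety, of dimension $\delta$ and degree $N$. A subspace of dimension $r=D-\delta$ is the common kernel of a $\delta$-tuple $g$ of linear forms. In the next theorem, generic means that $g$ lies outside a proper real algebraic subset. In particular, the conclusion holds for a random subspace with probability one.

\begin{theorem}\label{generic}
Let $z_1,\dots,z_N$ be the product vectors in a generic $r$-dimensional subspace $V$ of $\mathcal H$, and put $k=\min\{N,r^2\}$. Then any $k$ of the states $\varrho_{z_i}$ are linearly independent. The separable states with ranges in $V$ form a face $\Pi$ of dimension $k-1$, and we have the following:
\begin{enumerate}
\item[(i)] If $N\le r^2$, then $\Pi$ is a simplex with $N$ vertices.
\item[(ii)] If $N>r^2$, then every facet of $\Pi$ is a simplex with $r^2-1$ vertices.
\end{enumerate}
\end{theorem}

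The proof needs a lemma in multilinear algebra. The products of minors used below are familiar from Gamas's theorem on symmetrized tensors \cite{Gamas,Berget}.

\begin{lemma}\label{matching}
Let $z_1,\dots,z_k$ and $w_1,\dots,w_k$ be vectors in $\C^r$ with $k\le r^2$. Suppose that, in each list, any $r$ or fewer vectors are linearly independent. Then there is a permutation $\sigma$ such that the vectors $z_i\ot w_{\sigma(i)}$ are linearly independent.
\end{lemma}

\begin{proof}
Take a Young diagram $\lambda$ with $k$ boxes $(a,b)$ inside the $r\times r$ square. Let $\lambda_a$ and $\mu_b$ be the lengths of its rows and columns. Partition $\{1,\dots,k\}$ into sets $R_a$ of sizes $\lambda_a$, and also into sets $C_b$ of sizes $\mu_b$. Writing $v(b)$ for the $b$-th coordinate of $v$, we define multilinear forms
$$
\Delta(v_1,\dots,v_k)=\det\bigl[z_i(a)v_i(b)\bigr]_{i,\,(a,b)\in\lambda},\qquad
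\theta(v_1,\dots,v_k)=\prod_a\det\bigl[v_i(b)\bigr]_{i\in R_a,\,b\le\lambda_a}.
$$
After a generic change of coordinates, we have $\theta(w_1,\dots,w_k)\neq0$ and $\det[z_i(a)]_{i\in C_b,\,a\le\mu_b}\ne0$ for all $b$. If $v_i$ is the $b$-th basis vector for $i\in C_b$, then $\Delta$ is the product of the latter determinants up to sign. Hence $\Delta\neq0$.

Both $\Delta$ and $\theta$ are multiplied by $c^{\mu_b}$ when the $b$-th coordinates of all $v_i$ are multiplied by $c$. Both are unchanged when a multiple of the $b'$-th coordinate is added to the $b$-th one, for $b'<b$. So they are highest weight vectors of the same weight $\mu$. By Schur--Weyl duality \cite[\S6.1, \S15.3]{FH}, these highest weight vectors form an irreducible representation of the symmetric group. Therefore $\theta$ is a linear combination of the forms obtained by permuting the arguments of $\Delta$. It follows that $\Delta(w_{\sigma(1)},\dots,w_{\sigma(k)})\ne0$ for some $\sigma$. This number is a $k\times k$ minor of the matrix with rows $z_i\ot w_{\sigma(i)}$.
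\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
We apply Proposition \ref{uniform} to $Y=X$. On the irreducible variety $\Omega_k\times\Omega_k$, consider the closed subset of pairs
$$
\bigl((g,z_1,\dots,z_k),\,(g',w_1,\dots,w_k)\bigr)
$$
for which $z_1\ot w_1,\dots,z_k\ot w_k$ are linearly dependent. It is a proper subset by Proposition \ref{uniform} (ii) and Lemma \ref{matching}. So there is a nonzero polynomial $P(g,g')$ which vanishes on its image in $\Omega\times\Omega$. The function $P(g,\bar g)$ is not identically zero. Take $g\in\Omega$ with $P(g,\bar g)\ne0$. The zeros of $\bar g$ on $X$ are the conjugates $\bar z_i$, and so any $k$ of the vectors $z_i\ot\bar z_i$ are linearly independent. These are the states $\varrho_{z_i}$ up to scalars.

The states lie in the $r^2$-dimensional space of Hermitian operators on $V$, so their span has dimension $k$. The set $\{z_1,\dots,z_N\}$ is the zero set of the nonnegative function in $\mathcal U$ given by the projection onto $V^\perp$. Proposition \ref{facial} completes the proof.
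\end{proof}

\begin{example}\label{qubits}
{\rm For $n$ qubits we have $N=n!$ and $r=2^n-n$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$n$&2&3&4&5&6&7&8&9\\ \hline
$N$&2&6&24&120&720&5040&40320&362880\\ \hline
$r^2$&4&25&144&729&3364&14641&61504&253009\\ \hline
\end{tabular}
\end{center}
Since $n!>4^n$ for $n\ge9$, the face $\Pi$ is a simplex exactly when $n\le8$. For $n\ge9$ we get $\kappa\ge(2^n-n)^2-1$. Note that the inequality $N\ge D$, which is mentioned in this connection in \cite[Example 1]{CD2}, does not prevent $\Pi$ from being a simplex.}
\end{example}

\section{Simplicial faces of polynomial codimension}

The faces in the last section consist of singular matrices, and so their codimensions are exponential in $n$. We now construct much larger ones.

\begin{theorem}\label{main}
The convex set $\mathbb S$ has a simplicial face with at least $D^2-(nd^2)^{15d^2}$ vertices. For $n$ qubits, it has a simplicial face with at least $4^n-n^{30}$ vertices.
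\end{theorem}

The idea is to let a bounded number of parties record a linear image of the states of the other parties. This defines a facial set $M$ on which every polynomial of degree six becomes linear in the density matrix. Hence we may cut $M$ by arbitrary cubic equations and still have a face. We will see that very few elements of $\mathcal U$ vanish on the solutions of suitable equations. The first witness below is a weighted form of the variance inequality for the total spin \cite{Toth}. Grids of zeros of sums of squares have been used for lower bounds in the truncated moment problem; see di Dio and Kummer \cite{DK} and the references there.

We first fix the notation. Let $q$ be the smallest integer with
$$
s:=2\sum_{c=1}^q(d_c-1)\ge5(d^2-1).
$$
If there is no such $q<n$, then $n\le3d^2$ and the asserted lower bounds are not positive. So we assume that $q<n$. Then $2q\le s\le6d^2$. We put $I=\{q+1,\dots,n\}$ and $m=n-q$.

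For $c\le q$, we describe the $c$-th party by the vector $(1,y_c)$ with $y_c\in Y_c:=\C^{d_c-1}$. This chart misses the vectors whose first entry is zero. We regard $y=(y_1,\dots,y_q)$ as a point of the real Euclidean space $\R^s=\bigoplus_cY_c$, and denote by $X^\circ\subset X$ the open set where all $q$ charts apply.

For $i\in I$, let $E_i$ be the space of traceless Hermitian $d_i\times d_i$ matrices with the Hilbert--Schmidt norm. We describe the $i$-th party by the point
$$
u_i=|x_i\rangle\langle x_i|-\mathbb 1/d_i\in E_i,
$$
where $|x_i\rangle$ is a unit vector. These points form a set $X_i$ which affinely spans $E_i$, and on which $|u_i|^2=1-1/d_i$ is constant. We write $u=(u_i)_{i\in I}$.

Let $\Psi_c$ be the real span of $1$, the real and imaginary parts of the entries of $y_c$, and those of the entries of $y_cy_c^\dagger$. Let $\mathcal F$ be the span of the products
$$
\prod_{c\le q}\psi_c(y_c)\prod_{i\in I}\ell_i(u_i),\qquad \psi_c\in\Psi_c,\quad \ell_i\text{ affine on }E_i .
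$$
Each polynomial in $\mathcal F$ has degree at most $2q$ in $y$. For $F\in\mathcal F$, the function
$$
\hat F=F(y,u)\Big/\prod_{c\le q}(1+|y_c|^2)
$$
on $X^\circ$ extends to an element of $\mathcal U$, and $F\mapsto\hat F$ is an isomorphism of $\mathcal F$ onto $\mathcal U$.

\begin{lemma}\label{isometry}
There are linear isometries $A_i:E_i\to\R^s$ $(i\in I)$ with the following properties, where $\xi_i^0=|e_1\rangle\langle e_2|\in E_i\ot\C$:
\begin{enumerate}
\item[(i)] Any five or fewer of the $n$ subspaces $Y_c$ and $A_iE_i$ form a direct sum.
\item[(ii)] Any $s$ or fewer of the vectors $A_i\xi_i^0\in\C^s$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the maps one at a time, in the form $A_i=OA_i^0$ with a fixed isometry $A_i^0$ and $O\in SO(s)$. Each of the finitely many conditions on $O$ says that an analytic function on this connected group does not vanish. So it suffices to satisfy them separately. All the subspaces in (i) have dimension at most $d^2-1$, and so $A_iE_i$ can be made orthogonal to any four of the others. For (ii), the vectors $OA_i^0\xi_i^0$ span $\C^s$, because $SO(s)$ acts irreducibly on $\C^s$. Hence they are not all contained in the span of $s-1$ given vectors.
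\end{proof}

We fix such maps, and define
$$
\Phi(u)=\frac1m\sum_{i\in I}A_iu_i,\qquad
M=\Bigl\{(\Phi(u),u):u\in\prod_{i\in I}X_i\Bigr\}\subset X^\circ .
$$
Note that $|\Phi(u)|\le1$ on $\prod X_i$. We denote by $\Phi_c$ the component of $\Phi$ in $Y_c$.

\begin{lemma}\label{graph}
The set $M$ is facial.
\end{lemma}

\begin{proof}
Expand $|y-\Phi(u)|^2$. The only terms which are quadratic in a single $u_i$ are $|A_iu_i|^2/m^2$, and they are constant on $X_i$. Hence this function agrees on $X^\circ$ with some $F_0\in\mathcal F$. We have $\hat F_0\ge0$, and its zero set $Z_1$ satisfies $Z_1\cap X^\circ=M$.

To remove the zeros outside $X^\circ$, consider
$$
F_1=\sum_{c\le q}\langle y_c,\,y_c-\Phi_c(u)\rangle\prod_{c'\neq c}(1+|y_{c'}|^2)\in\mathcal F,\qquad
\hat F_1=\sum_{c\le q}\frac{|y_c|^2-\langle y_c,\Phi_c(u)\rangle}{1+|y_c|^2}.
$$
It vanishes on $M$. The $c$-th summand of $\hat F_1$ is at least $-|\Phi_c(u)|^2/4$, and its continuous extension equals $1$ when the $c$-th party is outside its chart. Thus $\hat F_1\ge3/4$ outside $X^\circ$. We apply Proposition \ref{facial} (i), first to $X$ and then to $Z_1$.
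\end{proof}

The next argument is the usual reduction to square-free monomials in the theory of face rings.

\begin{lemma}\label{moving}
Every real polynomial in $u$ of degree at most six agrees on $M$ with an element of $\mathcal F$.
\end{lemma}

\begin{proof}
The variables of the $n$ parties satisfy $\sum_cy_c-\frac1m\sum_iA_iu_i=0$ on $M$. Let $J$ be a set of at most five parties and $j\in J$. By Lemma \ref{isometry} (i), there is a linear map which is the identity on the subspace belonging to $j$ and is zero on those belonging to $J\setminus\{j\}$. Applying it to the relation, we express every real coordinate of the party $j$ as a linear combination of coordinates of parties outside $J$.

Take a monomial of degree at most six in the real coordinates of $(y,u)$ in which some party $j$ occurs at least twice. The set $J$ of the parties occurring in it has at most five elements. We replace one factor belonging to $j$ by the above expression. This gives a combination of monomials of the same degree, each involving $|J|+1$ parties. After finitely many steps, every party occurs at most once in each monomial. Such monomials belong to $\mathcal F$.
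\end{proof}

Now we choose finite subsets of $X_i$. Let $\Gamma=\{\alpha+\beta\sqrt{-1}:\alpha,\beta\in\{-1,0,1\}\}$, and let $T_i\subset X_i$ be given by the normalizations of the vectors $(1,\eta)$ with $\eta\in\Gamma^{d_i-1}$.

\begin{lemma}\label{grid}
Let $\xi$ be a traceless complex $d_i\times d_i$ matrix of rank one, and let $w\in\{0,1,2\}$. There is a linear functional $\Lambda$ on the space of complex functions on $T_i$ such that, for every homogeneous polynomial $h$ on $E_i$,
$$
\Lambda(h|_{T_i})=\begin{cases}h(\xi),&\deg h=w,\\ 0,&\deg h<w.\end{cases}
$$
\end{lemma}

\begin{proof}
For $w=0$, we take the evaluation at any point. Let $w=1$ or $2$. It suffices to show that if a polynomial $h$ of degree at most $w$ vanishes on $T_i$, then its homogeneous part $h_w$ of degree $w$ vanishes at $\xi$.

The nine functions $\zeta^a\bar\zeta^b$ $(0\le a,b\le2)$ are linearly independent on $\Gamma$. Indeed, $\Gamma$ is invariant under multiplication by $\sqrt{-1}$, so we may treat the four families
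$$
\{1,|\zeta|^2,|\zeta|^4\},\qquad\{\zeta,\zeta|\zeta|^2\},\qquad\{\bar\zeta,\bar\zeta|\zeta|^2\},\qquad\{\zeta^2,\bar\zeta^2\}
$$
separately. Each of them is independent on $\{0,1,1+\sqrt{-1}\}$. In the chart $(1,\eta)$, the function $(1+|\eta|^2)^2h$ is a polynomial of degree at most two in each entry of $\eta$ and of $\bar\eta$. It vanishes on $\Gamma^{d_i-1}$, and so it is zero. Hence $h$ vanishes on $X_i$.

The expression
$$
(b^{\rm t}a)^w\,h\Bigl(\frac{ab^{\rm t}}{b^{\rm t}a}-\frac{\mathbb 1}{d_i}\Bigr)
$$
is a polynomial in $a,b\in\C^{d_i}$. It vanishes for $b=\bar a$, and therefore identically. Its value is $h_w(ab^{\rm t})$ when $b^{\rm t}a=0$, and $\xi$ is of this form $ab^{\rm t}$.
\end{proof}

The following proposition is the key step. We put $Z_0=\{(\Phi(u),u):u\in\prod_{i\in I}T_i\}$.

\begin{proposition}\label{few}
If a nonzero $F\in\mathcal F$ vanishes on $Z_0$, then it has a nonzero term which involves at most $2s-2$ of the variables $u_i$. Consequently, the dimension of $\{F\in\mathcal F:F|_{Z_0}=0\}$ is at most
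\begin{equation}\label{count}
B:=d^{2q}\sum_{k=0}^{2s-2}\binom mk(d^2-1)^k .
\end{equation}
\end{proposition}

\begin{proof}
Let $K$ be the total degree of $F$ in $(y,u)$. We write the homogeneous part of degree $K$ as $\sum_{J\subset I}F_J(y;u_J)$, where $F_J$ is multilinear in $u_J=(u_i)_{i\in J}$ and homogeneous of degree $K-|J|$ in $y$. Take $J$ of the smallest size $k$ with $F_J\ne0$, and put $l=K-k$. Then $l\le2q\le s$. We assume that $k\ge2s-1$ and derive a contradiction.

Let $\beta(v_1,\dots,v_l;u_J)$ be the symmetric $l$-linear form in $v_1,\dots,v_l$ obtained by polarizing $F_J$ in $y$. Fix traceless rank one matrices $\xi_i$ $(i\in I)$ and a subset $L\subset J$ of size $l$. We put
$$
w_i=2\ \ (i\in L),\qquad w_i=1\ \ (i\in J\setminus L),\qquad w_i=0\ \ (i\notin J),
$$
so that $\sum_iw_i=K$. Let $\Lambda_i$ be the functional in Lemma \ref{grid} for $\xi_i$ and $w_i$.

The polynomial $G(u)=F(\Phi(u),u)$ has degree at most $K$ and vanishes on $\prod T_i$. We apply $\bigotimes_i\Lambda_i$ to it. A multihomogeneous component of $G$ whose multidegree differs from $(w_i)$ has degree less than $w_i$ in some $u_i$, and so it is annihilated. Therefore the component of multidegree $(w_i)$ vanishes at $(\xi_i)$. Only the terms $F_{J'}$ with $J'\subset J$ contribute to this component, and only $F_J$ is nonzero among them. Hence the component is $l!\,m^{-l}\beta\bigl((A_iu_i)_{i\in L};u_J\bigr)$, and we obtain
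\begin{equation}\label{polar}
\beta\bigl((A_i\xi_i)_{i\in L};\,\xi_J\bigr)=0\qquad\text{for every }L\subset J\text{ with }|L|=l .
\end{equation}

We use the following fact. Suppose that we have at least $s+l-1$ vectors in $\C^s$, any $s$ of which form a basis. If a symmetric $l$-linear form vanishes on every choice of $l$ distinct vectors among them, then it is zero. Indeed, after fixing $l-1$ of the vectors, the remaining ones span $\C^s$, and so the last argument may be arbitrary. We then fix the last argument and use induction on $l$.

Take $\xi_i=S_i\xi_i^0S_i^{-1}$ with $S_i\in SL(d_i,\C)$. By Lemma \ref{isometry} (ii), any $s$ of the vectors $A_i\xi_i$ form a basis for a dense set of $(S_i)$. Since $k\ge s+l-1$, the above fact and (\ref{polar}) give $F_J(\,\cdot\,;\xi_J)=0$ on this dense set, and hence for all $(S_i)$. The conjugates of $\xi_i^0$ span the traceless matrices. So $F_J=0$ by multilinearity, which is a contradiction.

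Thus the projection onto the terms involving at most $2s-2$ of the $u_i$ is injective on the space in question. Its range has dimension at most $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $t=2\sum_{i\in I}(d_i-1)$. For a $t$-tuple $g=(g_1,\dots,g_t)$ of real polynomials in $u$ of degree at most three, we define
$$
Z(g)=\{(y,u)\in M:g_1(u)=\cdots=g_t(u)=0\}.
$$
By Lemma \ref{moving}, the polynomial $\sum_ag_a^2$ agrees on $M$ with an element of $\mathcal F$. So $Z(g)$ is facial by Lemma \ref{graph} and Proposition \ref{facial} (i).

We first find $g$ for which the states span a large space. In the chart $(1,\eta)$ of $X_i$, let $\tau$ be one of the $2(d_i-1)$ real coordinates of $\eta$. For real $\alpha$, the function $(\tau-\alpha)/(1+|\eta|^2)$ is affine in $u_i$. Therefore
$$
\frac{\tau(\tau-1)(\tau+1)}{(1+|\eta|^2)^3}
$$
is given by a polynomial of degree at most three in $u_i$. As $i$ and $\tau$ vary, we get a $t$-tuple $g^0$. Every point of $\prod T_i$ is a zero of $g^0$ on the $t$-dimensional real manifold $\prod X_i$, with invertible Jacobian. By the implicit function theorem, $Z(g)$ has a point close to each point of $Z_0$ whenever $g$ is close to $g^0$. Linear independence is an open condition. Hence (\ref{dual}) and Proposition \ref{few} give
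\begin{equation}\label{rank}
\dim\spa\{\varrho_z:z\in Z(g)\}\ge D^2-B
\end{equation}
for every real $g$ in a neighborhood of $g^0$.

Next we make the points uniform. Let $X_i^{\C}$ be the set of $u_i\in E_i\ot\C$ such that $u_i+\mathbb 1/d_i$ has rank one. It is a translate of the conjugacy class of rank one idempotents. So it is an irreducible affine variety of dimension $2(d_i-1)$, and it contains $X_i$. We embed $\prod X_i^\C$ in a projective space by all monomials of degree at most three, and let $Y$ be the closure. Linear forms on $Y$ are polynomials of degree at most three, and all zeros of a generic $t$-tuple lie in the affine part.

To a point $u$ of the affine part we assign the functional $F\mapsto F(\Phi(u),u)$ on $\mathcal F\ot\C$. It depends polynomially on $u$. For $u\in\prod X_i$, it corresponds to a positive multiple of the state $\varrho_{(\Phi(u),u)}$. Linear dependence of $k$ such functionals is a Zariski closed condition. By Proposition \ref{uniform} (i), the following holds for $g$ outside a proper complex algebraic set: there are finitely many complex zeros, and for each $k$ the functionals of any $k$ zeros are independent as soon as this is true for some $k$ zeros.

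A proper complex algebraic set contains no nonempty open set of real tuples. So we can take a real $g$ which has this property and also satisfies (\ref{rank}). By Proposition \ref{facial} (ii), we get a simplicial face with at least $D^2-B-1$ vertices.

It remains to estimate $B$. Since $2q\le s\le6d^2$, we have
$$
B\le(d^2)^{s/2}(nd^2)^{2s-2}<(nd^2)^{15d^2}.
$$
For qubits, we have $q=8$ and $s=16$. We may assume that $m\ge30$, because $4^n\le n^{30}$ for $2\le n\le37$. Then
$$
B\le4^8\,3^{30}\sum_{k=0}^{30}\binom mk\le4^8\Bigl(\frac{em}{10}\Bigr)^{30}<n^{30}.
$$
This completes the proof.
\end{proof}

\section{An upper bound}

A witness satisfies first order conditions at each of its zeros; see \cite{HHMS}. We combine these conditions with the action of invertible local operators, to show that the deficiency $D^2-\kappa$ grows at least linearly.

\begin{theorem}\label{upper}
In every multi-partite system, we have
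$$
D^2-\kappa\ \ge\ \min\Bigl\{1+2\sum_{j=1}^n(d_j^2-1),\ \ \min_j\frac{2(d_j-1)D^2}{d_j^2}\Bigr\}.
$$
In particular, $\kappa\le D^2-6n-1$ for $n\ge3$.
\end{theorem}

\begin{proof}
The group $G_0=\prod_jSL(d_j,\C)$ has real dimension $\gamma=2\sum_j(d_j^2-1)$. It acts on the cone $C_0$ over $\mathbb S$ by $g\cdot\varrho=g\varrho g^\dagger$. Take a simplicial face with $k$ vertices. It is a proper face, and every proper face of a closed convex cone lies in a proper exposed face. So there is a chain
$$
C_0\supsetneq C_1\supsetneq\cdots\supsetneq C_p,\qquad C_i=C_{i-1}\cap\ker f_i,\qquad p\ge1,
$$
where $C_p$ is the cone over the given face, and $f_i$ is a nonzero linear functional on $L_{i-1}:=\spa C_{i-1}$ which is nonnegative on $C_{i-1}$. Inductively, let $G_i$ be the subgroup of $G_{i-1}$ which sends $f_i$ to its positive multiples. It is a closed subgroup which preserves $C_i$.

For $\varrho\in C_i$, the function $g\mapsto f_i(g\cdot\varrho)$ on $G_{i-1}$ is nonnegative and vanishes at the identity, so its derivative vanishes there. Hence the tangent space at $f_i$ of its orbit under $\R_{>0}\times G_{i-1}$ annihilates $L_i$. This gives
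$$
\dim L_{i-1}-\dim L_i\ge1+\dim G_{i-1}-\dim G_i .
$$
Adding these inequalities, we get $D^2-k\ge1+\gamma-\dim G_p$. If $\dim G_p=0$, we are done.

Otherwise, the identity component of $G_p$ has an element $(g_1,\dots,g_n)$ with some $g_j$ non-scalar. This component fixes each of the finitely many extreme rays of $C_p$. So the $j$-th factors of the $k$ product vectors are eigenvectors of $g_j$. The projections onto eigenvectors of a non-scalar matrix span a space of dimension at most $(d_j-1)^2+1$. Therefore
$$
k\le\frac{(d_j-1)^2+1}{d_j^2}\,D^2=D^2-\frac{2(d_j-1)D^2}{d_j^2}.
$$
Finally, $1+\gamma\ge6n+1$, and $2(d_j-1)D^2/d_j^2\ge2\cdot4^{n-1}\ge6n+1$ for $n\ge3$.
\end{proof}

\section{Consequences and discussion}

Suppose that $d$ is fixed and $n$ is large, and let $\varrho$ be a relative interior point of the face in Theorem \ref{main}. Then $\varrho$ has a unique decomposition with $D^2-n^{O(1)}$ terms. So the maximal length of separable states is within a polynomial of the Carath\'eodory bound $D^2$. The same estimate holds for the maximal dimension of a proper face of $\mathbb S$, which was noted in \cite{CD2} to be unknown.

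These faces also give entanglement with positive partial transposes. If some partial transpose of $\varrho$ were singular, then the corresponding partial transposes of all vertices would be supported on a common hyperplane, and there would be at most $(D-1)^2$ vertices. Hence all partial transposes of $\varrho$ are positive definite for large $n$. Since $\varrho$ is a boundary point of $\mathbb S$, the state $(1+\varepsilon)\varrho-\varepsilon\mathbb 1/D$ is a PPT entangled state for all small $\varepsilon>0$.

Our bounds show that $D^2-\kappa$ grows polynomially, but they do not determine the exponent. For qubits it lies between $1$ and $30$. It would be interesting to know whether $\kappa=4^n-6n-1$ for large $n$. We also do not know whether the faces in Theorem \ref{main} can be taken to be exposed, or which simplicial polytopes occur in Theorem \ref{generic} (ii).

\end{document}
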